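\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openQ}[theorem]{Open Question}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\GQ}{\mathcal{GQ}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Alg}{\textsc{LevelLearn}}

\title{\bf Private Data Release via Learning Thresholds:\\ A Pigeonhole Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hardt, Rothblum and Servedio showed that an efficient algorithm for learning
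thresholded sums of predicates yields an efficient differentially private
algorithm for releasing the corresponding counting queries. We give a short
proof of their theorem in its general form, which allows distribution-specific
learners and membership queries.

The original reduction detects thresholds at which noise makes too many labels
unusable, and at the other thresholds it estimates how many labels survive. We
do neither. By the pigeonhole principle at most two thresholds are bad, and an
average of the learned hypotheses barely notices them. The proof also gives
more. To answer all but a $\gamma$-fraction of the queries:
\begin{enumerate}
\item the learner has to handle only $2$-smooth changes of the query
distribution, instead of $(2/\gamma)$-smooth ones; and
\item the required database size drops by a factor of $1/\gamma$ and a
logarithm.
\end{enumerate}
\end{abstract}

\section{Introduction}

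In private data release, a curator holds a database $D$ of $n$ sensitive
records and wants to publish a synopsis from which a large set $\Q$ of counting
queries can be answered. The synopsis must be differentially
private~\cite{DMNS06}. It should also have error at most $\alpha$ on all but a
$\gamma$-fraction of the queries, except with probability $\beta$. Adding noise
to each answer works only when there are few queries, and the general methods
for many queries, beginning with~\cite{BLR08}, take time exponential in the
dimension of a record.

Hardt, Rothblum and Servedio~\cite{HRS12} gave an efficient reduction from this
task to a non-private one. Regard the database as a function from queries to
answers. If thresholds of such functions can be learned, then the queries can
be released. They used this reduction to obtain algorithms for conjunctions,
parities and $\mathrm{AC}^0$ queries.

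\paragraph{This Work.}
We give a simpler reduction with a simpler analysis. The only outside facts
used are the privacy of the Laplace mechanism and Hoeffding's inequality. The
resulting theorem contains the main theorem of~\cite{HRS12}, so it can be
substituted in all of their applications.

\subsection{A Simpler Reduction to Learning Thresholds}

We first state the case of a learner that works under every distribution and
uses only random examples. Definitions are in Sections~\ref{sec:prelim}
and~\ref{sec:setup}.

\begin{theorem}[Reduction to Learning Thresholds, Simplified]\label{thm:intro}
Suppose that $n$-thresholds can be learned under every distribution on $\Q$,
with error $\gamma$ and failure probability $\beta$, from $b(n,\gamma,\beta)$
labeled examples. Let $b=b(n',\gamma',\beta')$, where
$n'=\Theta(\log|\Q|/\alpha^2)$, $\gamma'=\Theta(\alpha\gamma)$ and
$\beta'=\Theta(\alpha\beta)$. Then there is an $\eps$-differentially private,
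$(\alpha,\beta,\gamma)$-accurate data release algorithm for every query
distribution, provided that
\[
n\ge \frac{C\,b\log(2b/\beta)}{\eps\alpha}
\]
for an absolute constant $C$. It draws $2b$ samples from the query
distribution, and its running time is polynomial in $n$, $1/\alpha$ and the
running time of the learner.
\end{theorem}

The general statement is Theorem~\ref{thm:main}. A different choice of noise
(Section~\ref{sec:nolog}) replaces $b\log(2b/\beta)$ by $b+\log(2/\beta)$.

\paragraph{Related Work: The Original Proof.}
We keep the framework of~\cite{HRS12}. That is, we learn a grid of thresholds,
answer with stored Laplace noise, withhold points that fall near the current
threshold, and take the target to be a small subsample of the database, as
in~\cite{BLR08}. The observation that each query is near at most one threshold
is also theirs.

The difference is in how we handle the withheld points. These may carry almost
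all of the probability mass. The reduction of~\cite{HRS12} therefore
oversamples, tests for this event and stops early if it occurs, and otherwise
estimates the surviving mass. Its analysis splits into three cases. It uses
concentration to show that the test is right, that enough examples survive, and
that the estimate is good. We remove the test, the estimate, the cases and all
three concentration arguments. In their place we use the disjointness of the
withheld sets twice more, once for the distribution and once for the sample.

\paragraph{Related Work: Other Reductions.}
Thaler, Ullman and Vadhan~\cite{TUV12} gave a simpler algorithm for
conjunctions, and more generally for queries with explicit polynomial
approximations. It perturbs coefficients and calls no learner, so it does not
prove the general reduction. We know of no proof of that reduction other than
the original. Averaging threshold classifiers to predict a real value is a
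known device; see the Probing reduction of Langford and Zadrozny~\cite{LZ05}.
Thresholds with an unlabeled margin are likewise used in
regression~\cite{BL98,DG24}. The noise in Section~\ref{sec:nolog} is due to
Steinke and Ullman~\cite{SU15}, and is a case of the $K$-norm mechanism of
Hardt and Talwar~\cite{HT10}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Counting queries.}
Fix a data universe $\U$, a finite set $\Q$ of at least two query descriptions,
and a predicate $P\colon\Q\times\U\to\{0,1\}$. For a database $D\in\U^n$, the
answer to $q\in\Q$ is
\[
f^D(q)=\frac1n\sum_{u\in D}P(q,u).
\]
An \emph{$n$-threshold} is a function $q\mapsto\I\{f^D(q)\ge t\}$ with
$D\in\U^n$ and $t\in[0,1]$, where $\I$ is the $0/1$ indicator. These are the
thresholded sums of $n$ of the predicates $p_u=P(\cdot,u)$.

\paragraph{Differential privacy.}
Databases in $\U^n$ are \emph{adjacent} if they differ in at most one item. An
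algorithm is \emph{$\eps$-differentially private} if passing to an adjacent
database multiplies the probability of any set of outputs by at most $e^\eps$.
The distribution $\Lap(\sigma)$ has density proportional to $e^{-|x|/\sigma}$,
so its magnitude exceeds $x\ge0$ with probability $e^{-x/\sigma}$.

\begin{fact}[Laplace mechanism~\cite{DMNS06}]\label{fact:laplace}
Suppose that an algorithm sees $D\in\U^n$ only through at most $B$ values
$f^D(q)+N$, where the queries $q$ are chosen adaptively and each $N$ is a fresh
sample from $\Lap(B/(\eps n))$. Then it is $\eps$-differentially private.
\end{fact}

\begin{fact}[Hoeffding's inequality~\cite{Hoe63}]\label{fact:hoeffding}
The average of $m$ independent $\{0,1\}$-valued random variables differs from
its expectation by $\eta$ or more with probability at most $2e^{-2m\eta^2}$.
\end{fact}

\paragraph{Conventions.}
We take $\beta,\gamma\in(0,1)$ and $0<\alpha\le1/2$; for larger $\alpha$ the
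constant $1/2$ answers every query. Evaluating $P$, calling an oracle, drawing
noise and real arithmetic have unit cost. Every output of a learner is read as
a Boolean function on $\Q$, with malformed outputs read as $0$.

\section{Private Data Release via Learning Thresholds}

Section~\ref{sec:setup} recalls the model of~\cite{HRS12}.
Section~\ref{sec:statement} states our theorem and derives theirs from it, and
Section~\ref{sec:overview} explains the idea of the proof.

\subsection{Data release, oracle access and learning}\label{sec:setup}

Let $\GQ$ be a set of distributions on $\Q$. We write $G[q]$ for the
probability of $q$ under $G$.

\begin{definition}[Data release]
A data release algorithm receives $D\in\U^n$ and access to some $G\in\GQ$, and
outputs a synopsis $S\colon\Q\to[0,1]$. \emph{Sampling access} lets it draw
from $G$; \emph{evaluation access} also lets it look up $G[q]$. We say that $S$
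\emph{fails} if
\[
\Pr_{q\sim G}\bigl[\,|S(q)-f^D(q)|>\alpha\,\bigr]>\gamma .
\]
The algorithm is \emph{$(\alpha,\beta,\gamma)$-accurate} if, for all $D$ and
$G$, its synopsis fails with probability less than $\beta$.
\end{definition}

\begin{definition}[Approximate distribution-restricted access]\label{def:oracle}
Such access to a function $f$ under $G$ consists of independent \emph{examples}
$(q,f(q))$ with $q\sim G$, and of \emph{evaluation queries}. An evaluation
query $q$ returns $(0,\bot)$ if $G[q]=0$, and $(c\cdot G[q],f(q))$ otherwise,
for some fixed $c\in[1/3,3]$.
\end{definition}

\begin{definition}[Learning thresholds]\label{def:learn}
An algorithm $\Le$ \emph{learns thresholds over $\GQ$} if the following holds
for every $G\in\GQ$ and every $n$-threshold $f$ with threshold value $t$. Given
$(n,t,\gamma,\beta)$ and the access of Definition~\ref{def:oracle}, it outputs
$h\colon\Q\to\{0,1\}$, and the event $\Pr_{q\sim G}[h(q)\ne f(q)]>\gamma$ has
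probability less than $\beta$. We write $T(n,\gamma,\beta)$ for its running
time. The positive integer $b(n,\gamma,\beta)$ bounds both its number of
examples and its number of evaluation queries.
\end{definition}

\begin{definition}[Smooth extension]
The \emph{$\mu$-smooth extension} of $\GQ$ consists of the distributions $G'$
for which some $G\in\GQ$ satisfies $G'[q]\le\mu\,G[q]$ for all $q$.
\end{definition}

\subsection{Statement of the main theorem}\label{sec:statement}

Given a learner $\Le$, set
\begin{equation}\label{eq:params}
k=\Bigl\lceil\frac5\alpha\Bigr\rceil,\qquad
n'=\bigl\lceil 8k^2\ln(3|\Q|)\bigr\rceil,\qquad
\gamma'=\frac\gamma k,\qquad
\beta'=\frac\beta{2k},\qquad
b=b(n',\gamma',\beta').
\end{equation}
Let $B=2b$ if $\Le$ makes no evaluation queries, and $B=(k+2)b$ otherwise.

\begin{theorem}[Main Result]\label{thm:main}
Suppose that $\Le$ learns thresholds over the $2$-smooth extension of $\GQ$.
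Then there is an $\eps$-differentially private,
$(\alpha,\beta,\gamma)$-accurate data release algorithm for $\GQ$, provided
that
\begin{equation}\label{eq:size}
n\ge\frac{4kB\ln(2B/\beta)}{\eps}.
\end{equation}
It runs in time $\poly(T(n',\gamma',\beta'),n,1/\alpha)$ and draws $2b$ samples
from $G$. It uses evaluation access to $G$ only if $\Le$ makes evaluation
queries.
\end{theorem}

The reduction in~\cite{HRS12} uses the same access to $G$. Their main theorem
follows at once. (We use the numbering of the arXiv version.)

\begin{corollary}[{\cite[Theorem 3.9]{HRS12}}]\label{cor:hrs}
Suppose that $\Le$ learns thresholds over the $(2/\gamma)$-smooth extension of
$\GQ$. Then there is an $\eps$-differentially private,
$(\alpha,\beta,\gamma)$-accurate data release algorithm for $\GQ$, provided
that
\[
n\ge\frac{C\cdot b\cdot\log\bigl(\frac{b}{\alpha\gamma\beta}\bigr)\cdot
\log(1/\beta')}{\eps\alpha^2\gamma}.
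\]
Here $b=b(n',\gamma',\beta')$ with $n'=\Theta(\log|\Q|/\alpha^2)$,
$\gamma'=\Theta(\alpha\gamma)$ and $\beta'=\Theta(\alpha\beta)$, and $C$ is an
absolute constant. The running time is
$\poly(T(n',\gamma',\beta'),n,1/\alpha,\log(1/\beta),1/\gamma)$.
\end{corollary}

\begin{proof}
The $(2/\gamma)$-smooth extension contains the $2$-smooth one. Since
$k+2\le7/\alpha$, the right side of~\eqref{eq:size} is
$O\bigl(b\log(\frac b{\alpha\beta})/(\eps\alpha^2)\bigr)$. The additional
factors $1/\gamma$ and $\log(1/\beta')$ are at least $1$.
\end{proof}

The case $B=2b$ of Theorem~\ref{thm:main} gives Theorem~\ref{thm:intro}. It
also gives the saving of a factor $1/\alpha$ for learners that use only
examples~\cite[Theorem 4.10]{HRS12}.

\subsection{Informal proof overview}\label{sec:overview}

\paragraph{From Answers to Levels.}
Multiply the noisy answer to $q$ by $k$, round it to an integer, and call the
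result the \emph{level} of $q$. If the noise is small, the level tells us on
which side of $i/k$ the true answer lies, for every $i$ except the level
itself. So we run the learner once for each $i$, and hide from run $i$ the
points of level $i$.

\paragraph{At Most Two Bad Runs.}
If level $i$ carries at most half the mass of $G$, then hiding it multiplies
the other probabilities by a common factor between $1$ and $2$. The new
distribution is $2$-smooth, and $G[q]$ itself is a legal reply to an evaluation
query. If level $i$ holds at most half of $2b$ sample points, then $b$ examples
remain. Levels are disjoint, so each of these conditions is violated by at most
one~$i$.

\paragraph{Averaging.}
We output the average of the $k$ hypotheses. A bad run moves the average by at
most $1/k$, so we never have to find out which runs were bad.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

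\subsection{Level access and subsampling}

Let $(N_q)_{q\in\Q}$ be independent samples from $\Lap(B/(\eps n))$. The
\emph{level} of $q$ is
\[
\ell(q)=\text{the integer nearest to }k\cdot\bigl(f^D(q)+N_q\bigr),
\]
with ties rounded up. The algorithm draws $N_q$ when it first needs $\ell(q)$,
and stores the result. It has no other access to $D$.

The learner's targets will be thresholds of a small database, which appears
only in the analysis.

\begin{lemma}[Subsampling, as in~\cite{BLR08}]\label{lem:subsample}
There is $D'\in\U^{n'}$ with $|f^{D'}(q)-f^D(q)|<1/(4k)$ for all $q\in\Q$.
\end{lemma}

\begin{proof}
Draw $n'$ items from $D$ uniformly and independently. By
Fact~\ref{fact:hoeffding}, a given $q$ violates the inequality with probability
at most $2e^{-n'/(8k^2)}\le 2/(3|\Q|)$. Take a union bound over $\Q$.
\end{proof}

\subsection{The reduction}

The algorithm, \Alg, is given in Figure~\ref{fig:alg}.

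\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
{\bf Input:} access to $G\in\GQ$ and to the level function $\ell$; a learner
$\Le$.

{\bf Parameters:} as in~\eqref{eq:params}.
\begin{enumerate}
\item Draw a \emph{pool} of $2b$ independent points from $G$.
\item For $i=1,\dots,k$, run $\Le(n',i/k,\gamma',\beta')$ with fresh coins,
reading the pool from its beginning.
\begin{itemize}
\item When $\Le$ asks for an example, take the next pool point $q$ with
$\ell(q)\ne i$ and return $(q,\,\I\{\ell(q)>i\})$.
\item On an evaluation query $q$, return $(0,\bot)$ if $\ell(q)=i$ or $G[q]=0$.
Otherwise return $(G[q],\,\I\{\ell(q)>i\})$.
\end{itemize}
Let $h_i$ be the output. If the pool runs out, or $\Le$ is about to exceed its
bound on time or queries, stop this run and let $h_i=0$.
\item Output $S=\frac1k\sum_{i=1}^k h_i$.
\end{enumerate}
\end{minipage}}
\caption{Algorithm \Alg.}\label{fig:alg}
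\end{figure}

\begin{lemma}[Privacy]\label{lem:privacy}
\Alg\ evaluates $\ell$ on at most $B$ distinct points and is
$\eps$-differentially private.
\end{lemma}

\begin{proof}
It evaluates $\ell$ only on the $2b$ pool points and on the evaluation queries,
of which there are at most $kb$. Apply Fact~\ref{fact:laplace}.
\end{proof}

The accuracy lemma does not mention the noise.

\begin{lemma}[Accuracy]\label{lem:accuracy}
Run \Alg\ with any fixed function $\ell\colon\Q\to\mathbb Z$ such that
\begin{equation}\label{eq:close}
|\ell(q)-kf^D(q)|\le 3/4\qquad\text{for all }q\in\Q.
\end{equation}
Then $S$ fails with probability less than $\beta/2$.
\end{lemma}

\begin{proof}
Take $D'$ from Lemma~\ref{lem:subsample}, and let $f_i$ be the $n'$-threshold
$\I\{f^{D'}\ge i/k\}$. We have $|\ell(q)-kf^{D'}(q)|<1$, and $\ell(q)$ is an
integer. Hence
\begin{equation}\label{eq:labels}
\I\{\ell(q)>i\}=f_i(q)\qquad\text{whenever }\ell(q)\ne i.
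\end{equation}
Call $i$ \emph{heavy} if $\Pr_{q\sim G}[\ell(q)=i]>1/2$, and \emph{crowded} if
more than $b$ of the $2b$ pool entries have level $i$. At most one index is
heavy, and at most one is crowded.

Fix an $i$ that is not heavy. Let
$c_i=\Pr_{q\sim G}[\ell(q)\ne i]\in[1/2,1]$, and let $G_i$ be $G$ conditioned
on $\ell(q)\ne i$. Then $G_i$ lies in the $2$-smooth extension of $\GQ$. Extend
the pool to an infinite sequence of independent samples from $G$, and let
$h_i^*$ be the output of run $i$ when it may read the whole sequence. The terms
whose level is not $i$ are independent samples from $G_i$. An evaluation query
returns $(0,\bot)$ exactly when $G_i[q]=0$, and otherwise it reports
$G[q]=c_iG_i[q]$. By~\eqref{eq:labels}, all labels are those of $f_i$. So this
run has precisely the access of Definition~\ref{def:oracle} to $f_i$ under
$G_i$. Except with probability less than $\beta'$, the set
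\[
E_i=\{q:\ \ell(q)\ne i\text{ and }h_i^*(q)\ne f_i(q)\}
\]
therefore has mass at most $\gamma'$ under $G_i$, and hence also under $G$.

Let $E$ be the union of the sets $E_i$ over the indices that are not heavy. By
a union bound, $E$ has mass at most $k\gamma'=\gamma$ under $G$, except with
probability less than $k\beta'=\beta/2$. It remains to show that $S$ is
accurate outside $E$.

If $i$ is neither heavy nor crowded, the pool already contains $b$ examples for
run $i$, so $h_i=h_i^*$. Thus for $q\notin E$ we have $h_i(q)=f_i(q)$ for all
but at most three indices: the heavy one, the crowded one, and $\ell(q)$. Since
$\sum_{i=1}^k f_i(q)=\lfloor kf^{D'}(q)\rfloor$, we get
\[
|S(q)-f^D(q)|\le\frac3k+\frac1k+\frac1{4k}<\frac5k\le\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Privacy is Lemma~\ref{lem:privacy}. For accuracy, consider a second execution
with the same pool and coins, in which every $N_q$ of magnitude greater than
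$1/(4k)$ is replaced by $0$. Its level function satisfies~\eqref{eq:close} and
is independent of the pool and coins. By Lemma~\ref{lem:accuracy}, its synopsis
fails with probability less than $\beta/2$. The two executions agree unless the
real one draws a noise value of magnitude greater than $1/(4k)$. It makes at
most $B$ draws, each a fresh Laplace sample, so by~\eqref{eq:size} this has
probability at most $Be^{-\eps n/(4kB)}\le\beta/2$.

The work consists of $k$ time-limited runs of $\Le$ and at most $B$ evaluations
of $f^D$. We may assume $b\le T(n',\gamma',\beta')$, which gives the stated
running time.
\end{proof}

\subsection{A quantitative improvement with correlated noise}\label{sec:nolog}

The proof of Theorem~\ref{thm:main} is complete. As a supplement, we remove the
factor $\log B$ by using the noise of~\cite{SU15}, and we check that this noise
remains private under adaptive queries.

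\begin{theorem}\label{thm:nolog}
Theorem~\ref{thm:main} holds with~\eqref{eq:size} replaced by
$n\ge 8k\bigl(B+1+\ln(2/\beta)\bigr)/\eps$.
\end{theorem}

\begin{proof}
Put $\lambda=\eps n$. Let $R$ be a sum of $B+1$ independent exponential
variables of mean $1/\lambda$, so that its density is proportional to
$r^Be^{-\lambda r}$. Run \Alg\ with $N_q=R\,U_q$, where the $U_q$ are
independent and uniform in $[-1,1]$. Since
$\mathbb E\,e^{\lambda R/2}=2^{B+1}$, Markov's inequality gives
\[
\Pr[R>1/(4k)]\le2^{B+1}e^{-\lambda/(8k)}\le\beta/2.
\]
When $R\le1/(4k)$, condition~\eqref{eq:close} holds, so accuracy follows from
Lemma~\ref{lem:accuracy}.

For privacy, fix the pool and the learner's coins. Draw $U_1,\dots,U_B$ in
advance, and give the $j$th distinct point requested the noise $x_j=R\,U_j$.
The vector $x\in\mathbb R^B$ has density proportional to
\[
\int_{\|x\|_\infty}^\infty(2r)^{-B}r^Be^{-\lambda r}\,dr\ \propto\
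e^{-\lambda\|x\|_\infty}.
\]
The $j$th noisy answer is $a_j=v_j+x_j$, where $v_j$ is the value of $f^D$ at
the $j$th point; put $v_j=0$ if there is no such point. That point is
determined by $a_1,\dots,a_{j-1}$. So the map $x\mapsto a$ is a composition of
shears and preserves volume. Hence $a$ has density proportional to
$\exp(-\lambda\max_j|a_j-v_j|)$, with a normalizing constant that does not
depend on $D$. For fixed $a$, passing to an adjacent database changes each
$v_j$ by at most $1/n$, and so changes the density by a factor of at most
$e^\eps$. The synopsis is a function of $a$.
\end{proof}

For learners that use only examples and $\beta\le1/2$, the requirement becomes
$n\ge C(b+\log(1/\beta))/(\eps\alpha)$. This covers the bound
$Cb\log(1/\beta)/(\eps\alpha\gamma)$ stated in~\cite[Theorem 1.1]{HRS12}, which
has no factor $\log b$.

\section{Conclusion and open problems}

The reduction from private data release to learning thresholds does not need
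every run of the learner to succeed. Once the hypotheses are averaged, it is
enough that all but two do, and the pigeonhole principle guarantees that all
but two are given legal inputs. Each run still sees a slightly altered
distribution, and we do not know whether that is necessary.

\begin{openQ}
Does Theorem~\ref{thm:main} hold, up to polynomial losses, for a learner that
is guaranteed to work only over $\GQ$ itself?
\end{openQ}

\end{document}
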